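\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sW}{\mathsf W}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\kos}{/\!\!/}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\et}{\text{\'et}}
\newcommand{\Inv}{\mathcal{P}ic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
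\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fib}{fib}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Poincar\'e Duality in $6$-functor formalisms without excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $6$-functor formalism with first Chern classes satisfies Poincar\'e Duality if and only if the first Chern class of $\cO(1)$ on the projective line is supported on the zero section. No excision, homotopy invariance, or blow-up axiom is assumed, and an example shows that the condition is not automatic. In the absence of Chern classes, we show that the dualizing object of a smooth morphism is the Thom object of its tangent bundle as soon as the affine line is cohomologically smooth. The latter result holds for locally noetherian analytic adic spaces, and for schemes that are qcqs or locally noetherian.
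\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General overview}

Let $\cD$ be a $6$-functor formalism with an invertible object $\one\tw1$. We say that $\cD$ satisfies \emph{Poincar\'e Duality} if every smooth morphism $f\colon X\to Y$ of pure relative dimension $d$ is cohomologically smooth and $f^!\one_Y\simeq\one_X\tw d$. In this case
\[
f^!(-)\simeq f^*(-)\otimes\one_X\tw d .
\]

Zavyalov \cite[Th.\,1.2.12]{Zav23} proved that Poincar\'e Duality holds if $\cD$ has a theory of first Chern classes and satisfies the excision axiom. The latter asks for an exact triangle $j_!j^*\to\id\to i_*i^*$ for every closed immersion $i$ with open complement $j$, and it fails for theories of crystalline or prismatic type. Without it, \cite[Th.\,1.2.13]{Zav23} requires three further inputs:
\begin{enumerate}
\item the projective bundle formula in every rank;
\item compatible cycle maps for all effective Cartier divisors;
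\item either weak $\A^1$-invariance, or the property that the fibers over $0$ and $1$ of any invertible object on $\PP^1_Y$ are isomorphic ($\cD$ is then called \emph{pre-geometric}).
\end{enumerate}
The third input is also assumed in the formula \cite[Th.\,1.2.10]{Zav23}, which expresses $f^!\one_Y$ through the tangent bundle when there are no Chern classes. \smallskip

The goal of this paper is to decide which of these hypotheses are needed. It turns out that the first and the third can be dropped. The second reduces to the existence of a single class, and this class cannot be dispensed with.

\subsection{Our results}

\subsubsection{Formulation of the questions}

We work in the setting of \cite{Zav23}. Thus $S$ is a scheme (resp.\ a locally noetherian analytic adic space), $\cC$ is the category of locally finitely presented $S$-schemes (resp.\ locally finite type adic $S$-spaces), and $\cD\colon\Corr(\cC)\to\mathrm{Cat}_\infty$ is a $6$-functor formalism. The \emph{Thom object} of a vector bundle $p\colon V\to X$ with zero section $0$ is $\Th(V)\coloneqq 0^*p^!\one_X$.

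\begin{question}\label{q:1}
Do first Chern classes alone imply Poincar\'e Duality? If they do not, what exactly is missing?
\end{question}

\begin{question}\label{q:2}
Suppose only that smooth morphisms are cohomologically smooth. Is $f^!\one_Y$ the Thom object of the relative tangent bundle $\mathrm T_f$?
\end{question}

\subsubsection{Our answers}

We need less structure on Chern classes than is required in \cite{Zav23}. Fix an invertible object $\one_S\tw1\in\cD(S)$, and write $\one_X\tw d$ for the pullback of its $d$-th tensor power to $X$.

\begin{defn}\label{defn:orientation}
An \emph{orientation} of $\cD$ assigns to every isomorphism class of line bundles $\cL$ on an object $X\in\cC$ a homotopy class of morphisms $c(\cL)\colon\one_X\tw{-1}\to\one_X$. We require that $c$ commute with pullback, that $c(\cO)=0$, and that
\[
\bigl(1,c(\cO(1))\bigr)\colon\one_S\oplus\one_S\tw{-1}\to f_*\one_{\PP^1_S}
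\]
be an isomorphism for $f\colon\PP^1_S\to S$.
\end{defn}

A theory of first Chern classes in the sense of \cite[Def.\,5.2.8]{Zav23} gives an orientation. An orientation need not be additive, and it carries no higher coherences. Our main result is the following.

\begin{thm}\label{thm:intro-main}(Theorems~\ref{thm:main} and~\ref{thm:pbf})
Let $c$ be an orientation of $\cD$. The following are equivalent:
\begin{enumerate}
\item $\cD$ satisfies Poincar\'e Duality;
\item $\A^1_S\to S$ is cohomologically smooth;
\item the class $c(\cO(1))$ on $\PP^1_S$ is supported on the zero section, that is, it factors through $\one_{\PP^1_S}\tw{-1}\to 0_*\one_S\tw{-1}$;
\item $c$ underlies a theory of cycle maps for effective Cartier divisors.
\end{enumerate}
If they hold, then the projective bundle formula holds in every rank.
\end{thm}

The class $c(\cO(1))$ vanishes away from the zero section, so excision implies (3). Hence Theorem~\ref{thm:intro-main} contains both \cite[Th.\,1.2.12]{Zav23} and \cite[Th.\,1.2.13]{Zav23}. It is left open in \cite[Warning 5.3.5]{Zav23} whether cycle maps can be extracted from Chern classes without excision. In general they cannot, which completes the answer to Question~\ref{q:1}.

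\begin{thm}\label{thm:intro-example}(Theorem~\ref{thm:example})
Over any algebraically closed field, there is a weakly $\A^1$-invariant $6$-functor formalism on schemes which has a theory of first Chern classes and satisfies the projective bundle formula in every rank, but does not satisfy Poincar\'e Duality.
\end{thm}

The answer to Question~\ref{q:2} is positive with no hypothesis on $\cD$. For schemes, the proof uses a mild condition on the points with finite residue field.

\begin{defn}\label{defn:moderate}
For a scheme $X$, let $X_{\le N}$ be the closed subset of points whose residue field has at most $N$ elements. We call $X$ \emph{moderate} if every $X_{\le N}$ is a disjoint union of profinite spaces. All analytic adic spaces are declared to be moderate.
\end{defn}

All points of $X_{\le N}$ are closed. So $X_{\le N}$ is profinite if $X$ is qcqs, and discrete if $X$ is locally noetherian. In particular, \emph{every} object of $\cC$ is moderate if $S$ is an adic space, a locally noetherian scheme, or a scheme without finite residue fields.

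\begin{thm}\label{thm:intro-thom}(Theorem~\ref{thm:thom})
Let $\cD$ be any $6$-functor formalism for which $\A^1_S\to S$ is cohomologically smooth. If $f\colon X\to Y$ is smooth and $X$ is moderate, then
\[
f^!(-)\simeq f^*(-)\otimes\Th(\mathrm T_f).
\]
\end{thm}

\begin{rmk}
We do not know whether Theorem~\ref{thm:intro-thom} holds for schemes that are not moderate. No such restriction is made in Theorem~\ref{thm:intro-main}, whose proof does not use Theorem~\ref{thm:intro-thom}.
\end{rmk}

\subsection{Comparison with earlier work}

In \cite{Zav23}, following an idea of Clausen, the dualizing object is computed by deformation to the normal cone. This requires comparing two fibers of an invertible object on a line, which is the source of hypothesis (3) in Section~1.1. The use of Chern classes to trivialize dualizing objects already appears in \cite{Deg08}. \smallskip

Later work replaces homotopy invariance by blow-up excision. Tang \cite{Tan26} constructs Gysin maps in the motivic spectra of Annala, Hoyois, and Iwasa \cite{AHI23}, and these give Atiyah duality \cite{AHI24}. The result closest to Theorem~\ref{thm:intro-main} is due to Kipp \cite[Th.\,C]{Kip26}. In a more general axiomatic geometry, he deduces Poincar\'e Duality from Nisnevich descent, additive Chern classes, the projective bundle formula in every rank, and elementary blow-up excision. Theorem~\ref{thm:intro-main} assumes none of these four properties, and its criterion is also necessary; see also Remark~\ref{rmk:blowup}. Fisher \cite{Fis26} organizes the twists attached to smooth morphisms with a section in an arbitrary formalism. For their comparison with twists by actual vector bundles, he refers to deformation to the normal cone in the presence of excision. Theorem~\ref{thm:thom} gives this comparison without excision. \smallskip

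Several of our techniques have precedents. Passing from divisors to higher codimension by a blow-up is the idea behind Gabber's cycle classes \cite{Fuj02}. Blow-ups of projective spaces and homotopies parametrized by $\PP^1$ are basic tools in \cite{AHI23}. Section~\ref{sec:dualizing} uses derived regular immersions as in \cite{KR18}, and it adapts the resolution of geometric stacks by simplicial schemes from \cite{Sim96,Pri13}; coherent comparisons of local Koszul complexes go back to \cite{TT78}. Killing homology with sums of units is the method of Nesterenko and Suslin \cite{NS89}, in the form used by Schlichting \cite{Sch17}.

\subsection{Strategy of the proof}

We never deform to the normal cone. The steps are as follows.
\begin{enumerate}
\item (Section~\ref{sec:pairs}) We reduce to computing $i^!\one$ for a closed immersion $i\colon Z\to W$ of smooth spaces. This object commutes with transversal pullback.
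\item (Section~\ref{sec:smooth}) We prove that (2) and (3) in Theorem~\ref{thm:intro-main} are equivalent. Both directions use the translation invariance of the trace on $\PP^1$.
\item (Section~\ref{sec:dualizing}) We show that $i^!\one$ is determined by a twisted form of the derived self-intersection $\Sym(\cO_Z^n[1])$. Such forms are in general not determined by the normal bundle \cite{AC12}. However, their moduli have the homology of $B\GL_n$ away from finite residue fields. This suffices, because invertible objects form a sheaf of spectra.
\item (Section~\ref{sec:chern}) Given an orientation, we map $i^!\one$ to a Tate twist by pulling back to the blow-up and integrating over the exceptional divisor. A computation on the blow-up of $\PP^n$ shows that this map is invertible.
\item (Section~\ref{sec:example}) The counterexample consists of \'etale sheaves on a compactified disc bundle in the tangent bundle. This changes the dimension of a smooth space, but not its cohomology.
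\end{enumerate}

\subsection{Terminology}

``Locally'' refers to the Zariski (resp.\ analytic) topology, and closed immersions are Zariski-closed. We identify a vector bundle with its total space. Outside Section~\ref{sec:dualizing}, equalities of morphisms are meant in homotopy categories. A morphism and its Tate twists are denoted by the same letter.

\section{Smooth pairs}\label{sec:pairs}

This section collects the formal properties of $i^!\one$ that are used in the rest of the paper.

\subsection{Recollections on $6$-functor formalisms}

We use the definition in \cite[\S2.3]{Zav23}. The categories $\cD(X)$ are stable and presentable, and they satisfy descent for open coverings. Proper morphisms are cohomologically proper, and \'etale morphisms are cohomologically \'etale. We identify $f_!=f_*$ for proper $f$ and $f^!=f^*$ for \'etale $f$, compatibly with base change and the projection formula (see \cite[\S\S4.5--4.6]{HM24}).

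A morphism $f$ is \emph{cohomologically smooth} if, after any base change, $\omega_f\coloneqq f^!\one$ is invertible and $\omega_f\otimes f^*\to f^!$ is an equivalence, and if moreover $\omega_f$ commutes with base change. We quote five facts from \cite{Zav23}.
\begin{enumerate}
\item[(F1)] If $M$ is invertible, then $f^!N\otimes f^*M\to f^!(N\otimes M)$ is an isomorphism (Lemma 2.1.6).
\item[(F2)] The base change map $g'^*f^!\to f'^!g^*$ of a cartesian square is an isomorphism if $f$ or $g$ is cohomologically smooth (Lemma 2.3.3).
\item[(F3)] If $\A^1_S\to S$ is cohomologically smooth, then so is every smooth morphism (proof of Theorem 3.3.3).
\item[(F4)] A split monomorphism from $\one$ to an invertible object is an isomorphism (Lemma 5.7.4).
\item[(F5)] Let $f\colon X\to Y$ have diagonal $\Delta$ and projections $p_1,p_2\colon X\times_YX\to X$. Suppose given an invertible $\omega\in\cD(X)$ and maps $f_!\omega\to\one$ and $\Delta_!\one\to p_2^*\omega$. If the composites
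\begin{gather}
\one\simeq p_{1!}\Delta_!\one\to p_{1!}p_2^*\omega\to\one,\label{eq:t1}\\
\omega\simeq p_{2!}(p_1^*\omega\otimes\Delta_!\one)\to p_{2!}(p_1^*\omega\otimes p_2^*\omega)\simeq p_{2!}p_1^*\omega\otimes\omega\to\omega\label{eq:t2}
\end{gather}
are identities, then $f$ is cohomologically smooth (Theorem 3.3.1).
\end{enumerate}

\begin{rmk}\label{rmk:idempotent}
By the proof of \cite[Th.\,3.2.8]{Zav23}, the maps \eqref{eq:t1} and \eqref{eq:t2} are the two triangle composites of a candidate adjunction in a $2$-category. If one triangle composite is the identity, then the other is idempotent. So in (F5) it suffices that \eqref{eq:t1} be the identity and \eqref{eq:t2} be invertible.
\end{rmk}

\subsection{Normal objects}

\begin{defn}
A \emph{smooth pair} $(W,Z)$ \emph{of codimension $n$} is a closed immersion $i\colon Z\to W$ in $\cC$ such that, near each of its points, $Z$ is the preimage of the zero section under a smooth morphism $W\to\A^n_Y$ for some $Y\in\cC$. Its \emph{normal object} is
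\[
\nu(W,Z)\coloneqq i^!\one_W\in\cD(Z).
\]
A morphism $g\colon W'\to W$ with $Z'=Z\times_WW'$ induces a base change map
\[
b_g\colon g^*\nu(W,Z)\to\nu(W',Z').
\]
We call $g$ \emph{transversal} if $(W',Z')$ and $(W,Z)$ are smooth pairs of the same codimension.
\end{defn}

By the Jacobian criterion, a closed immersion between smooth $Y$-spaces whose conormal bundle has rank $n$ is a smooth pair of codimension $n$. Moreover, any $n$ generators of its ideal define a morphism $W\to\A^n_Y$ that is smooth near $Z$. For adic spaces, see \cite[Prop.\,1.6.9]{Hub96} and \cite[Lemma 5.9]{Zav24}.

\begin{lemma}\label{lemma:transversal}
Suppose that $\A^1_S\to S$ is cohomologically smooth. Then the normal object of a smooth pair is invertible, and $b_g$ is an isomorphism for every transversal $g$.
\end{lemma}
\begin{proof}
For $p\colon\A^n_S\to S$, (F1) gives $\one\simeq0^!p^!\one\simeq\nu(\A^n_S,S)\otimes0^*\omega_p$. So $\nu(\A^n_S,S)$ is invertible. Every smooth pair locally has a transversal map to $(\A^n_S,S)$, so it remains to prove the second claim. This claim is local on $Z'$.

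First let $g$ be the projection $(\A^n_Y,Y)\to(\A^n_S,S)$. The base change maps for $p^!$ and for $0^!p^!=\id$ are isomorphisms. Hence the base change map for $0^!$ is an isomorphism on the invertible object $\omega_p$. By (F1), it is an isomorphism on $\one$.

Next let $g$ be any transversal map to $(\A^n_S,S)$. Locally, $W'$ and $Z'$ are smooth over some $Y$, and $g$ factors as a smooth morphism $W'\to\A^n_Y$ followed by the projection. So the claim follows from (F2), (F3), and the first case.

In general, choose locally a transversal map $x\colon(W,Z)\to(\A^n_S,S)$. The claim holds for $x$ and for $x\circ g$, hence for $g$.
\end{proof}

\begin{rmk}\label{rmk:diagonal}
Keep the hypothesis of Lemma~\ref{lemma:transversal}. Let $f\colon X\to Y$ be smooth of pure relative dimension $d$. Its diagonal is closed in an open subspace $U\subset X\times_YX$, and $(U,X)$ is a smooth pair of codimension $d$ with normal bundle $\mathrm T_f$. We have $\one\simeq\Delta^!p_1^!\one\simeq\nu(U,X)\otimes\Delta^*p_2^*\omega_f$. The same computation applies to the zero section of a vector bundle $V$ on $X$. Thus
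\[
\omega_f\simeq\nu(U,X)^{-1},\qquad \Th(V)\simeq\nu(V,X)^{-1}.
\]
\end{rmk}

\subsection{Fundamental classes}

A \emph{class} on $W$ is a morphism $a\colon M\to\one_W$ with $M$ invertible. The product $aa'$ of two classes is their tensor product. For a closed immersion $i\colon Z\to W$ and a morphism $\theta\colon i^*M\to i^!\one$, we define the class
\[
[\theta]\colon M\to i_*i^*M\xrightarrow{i_*\theta}i_*i^!\one\to\one .
\]
Let $a'$ be a class on $W$, and let $g\colon W'\to W$ be any morphism. The projection formula and base change give
\begin{equation}\label{eq:classes}
[\theta]\,a'=[\theta\otimes i^*a'],\qquad g^*[\theta]=[b_g\circ g^*\theta].
\end{equation}

\begin{defn}
A class $a$ is \emph{supported on $Z$} if $a=[\theta]$ for some $\theta$. It is a \emph{fundamental class of $Z$} if $\theta$ can be chosen to be an isomorphism.
\end{defn}

\begin{lemma}\label{lemma:classes}
Let $a$ be a class on $W$ supported on $Z$.
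\begin{enumerate}
\item The pullback of $a$ to a subspace disjoint from $Z$ is zero.
\item If two classes $a',a''$ with the same source agree on $Z$, then $aa'=aa''$ and $a'a=a''a$.
\item If $a$ is a fundamental class of $Z$ and $a'|_Z$ is a fundamental class of a closed subspace $Z'\subset Z$, then $aa'$ is a fundamental class of $Z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from \eqref{eq:classes}. For (3), let $k\colon Z'\to Z$ be the inclusion, and write $a=[\theta]$ and $a'|_Z=[\theta']$ with $\theta,\theta'$ invertible. By \eqref{eq:classes}, $aa'$ is the class attached to the composite of $k^*\theta\otimes\theta'$ with $k^*i^!\one\otimes k^!\one\to k^!i^!\one$. The last map is an isomorphism by (F1).
\end{proof}

\section{Cohomological smoothness}\label{sec:smooth}

In this section we fix an orientation $c$. We show that cohomological smoothness is decided by the single class $h\coloneqq c(\cO(1))$ on $\PP^1_S$.

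\subsection{The trace on the projective line}\label{sec:trace}

Let $f\colon\PP^1_Y\to Y$ be the projection. Base change gives an isomorphism $(1,h)\colon\one\oplus\one\tw{-1}\simeq f_*\one$. Since $c(\cO)=0$, restriction along either of the sections $0$ and $\infty$ is the first projection. We define
\[
\tr\colon f_*\one\to\one_Y\tw{-1}
\]
to be the second projection. It commutes with base change in $Y$. It is invariant under $\GL_2(\cO(Y))$, because this group preserves the isomorphism class of $\cO(1)$.

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item[(a)] $g\colon\A^1_S\to S$ is cohomologically smooth;
\item[(b)] $h$ is supported on the zero section of $\PP^1_S$;
\item[(c)] $h$ is a fundamental class of the zero section of $\PP^1_S$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (c) implies (b). \smallskip

\emph{Step 1. (b) implies (a).} Choose $\kappa\colon0_*\one\to\one\tw1$ on $\PP^1_S$ through which $h$ factors. We apply (F5) to $g$ with $\omega=\one\tw1$. The trace is $g_!\one\tw1\to f_*\one\tw1\xrightarrow{\tr}\one$. The cycle map $\cl_\Delta\colon\Delta_!\one\to\one\tw1$ is the pullback of $\kappa$ along
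\[
\delta\colon\A^2_S\to\A^1_S\subset\PP^1_S,\qquad(x,y)\mapsto y-x.
\]

Put $Y=\A^1_S$, and use either projection $p_i$ to view $\A^2_S$ as the affine line in $\PP^1_Y$. Then $\delta$ is the restriction of an automorphism $\tau\in\GL_2(\cO(Y))$ of $\PP^1_Y$ followed by the projection to $\PP^1_S$, and $\tau^{-1}(0)=\Delta$. Hence $\cl_\Delta$ is the restriction of $\tau^*\kappa$, through which $\tau^*h=h$ factors. It follows that the composite
\[
\one_Y\simeq p_{i!}\Delta_!\one\to p_{i!}\one\tw1\to f_*\one_{\PP^1_Y}\tw1
\]
is $h$, so its trace is the identity. For $i=1$, this says that \eqref{eq:t1} is the identity. For $i=2$, it says that \eqref{eq:t2} is the identity up to the braiding of $\one\tw1\otimes\one\tw1$. The braiding is multiplication by an automorphism of $\one_S$, so \eqref{eq:t2} is invertible. We conclude by Remark~\ref{rmk:idempotent}. \smallskip

From now on assume (a). For $f\colon\PP^1_S\to S$, the object $\omega\coloneqq f^!\one\tw{-1}$ is invertible. Let $\beta\colon\one\to\omega$ be adjoint to $\tr$, and let $\beta_0\colon\one_S\to N\coloneqq0^*\omega$ be its restriction to the zero section. \smallskip

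\emph{Step 2. There is an isomorphism $u\colon g^*N\to\omega|_{\A^1}$ with $\beta|_{\A^1}=u\circ g^*\beta_0$.} Again put $Y=\A^1_S$. The two maps $\PP^1_Y\to\PP^1_S$ given by $(y,z)\mapsto z$ and $(y,z)\mapsto z+y$ differ by an element of $\GL_2(\cO(Y))$. By (F2) and Section~\ref{sec:trace}, both pullbacks of $\beta$ are identified with the adjoint of the trace of $\PP^1_Y\to Y$. Now restrict to $z=0$. \smallskip

\emph{Step 3. $\beta$ is an isomorphism.} Let $j$ and $j'$ be the open complements of $\infty$ and $0$ in $\PP^1_S$. Let $K$ be the cone of $j'_!\one\tw{-1}\to\one\tw{-1}$. Since $j'^*h=0$, the class $h$ factors through some $\tilde h\colon K\to\one$. Since $j'^*K=0$, the map $j_!j^*K\to K$ is an isomorphism, as one checks on the two charts. So morphisms out of $K$ or out of $K\otimes f^*N$ correspond bijectively to their restrictions to $\A^1_S$.

On $\A^1_S$, Step 2 gives
\[
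\beta\circ\tilde h=u\circ(\tilde h\otimes\id_{g^*N})\circ(\id_K\otimes g^*\beta_0).
\]
Therefore $\beta\circ\tilde h$ factors through $\id_K\otimes f^*\beta_0$ on all of $\PP^1_S$. Hence $\beta\circ h$ factors through $f^*\beta_0\colon\one\tw{-1}\to f^*N\tw{-1}$. Pass to the adjoint map $\one_S\tw{-1}\to f_*\omega$ and compose with the counit $f_*\omega\to\one_S\tw{-1}$. We find that $\tr\circ h=\id$ factors through $\beta_0$. By (F4), $\beta_0$ is an isomorphism, and so is $\beta|_{\A^1}$ by Step 2. The involution exchanging $0$ and $\infty$ preserves $\beta$, so $\beta$ is also invertible on the other chart. \smallskip

\emph{Step 4. (a) implies (c).} The isomorphism $\theta\colon\one\tw{-1}\simeq0^!\omega\xrightarrow{\beta^{-1}}0^!\one$ defines a fundamental class $[\theta]$ of the zero section. Its trace is the identity by the definition of $\beta$, and its restriction to $\infty$ is zero. By Section~\ref{sec:trace}, these two properties characterize $h$.
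\end{proof}

\section{Dualizing object}\label{sec:dualizing}

The goal of this section is to prove Theorem~\ref{thm:intro-thom}. We assume that $\A^1_S\to S$ is cohomologically smooth, and we fix $n\ge1$. No orientation is used.

\subsection{A resolution of the moduli of Koszul algebras}

Rings are commutative, and they are discrete unless called animated. For a ring $A$ and $x\in A^n$, let
\[
A\kos x\coloneqq A\otimes^{\mathrm L}_{\Z[T_1,\dots,T_n]}\Z,
\]
where $T_j$ maps to $x_j\in A$ and to $0\in\Z$. This is an animated $A$-algebra whose underlying complex is the Koszul complex of $x$. Let $\cK(A)$ be the space of animated $A$-algebras that are equivalent to some $A\kos x$. Let $\cM(A)\subset\cK(A)$ be the component of $A\kos0\simeq\Sym_A(A^n[1])$. Both are functors of $A$ by derived base change.

We call $B\in\cK(A)$ \emph{radical} if the kernel of $A\to\pi_0B$ lies in the Jacobson radical of $A$. All points of $\cM(A)$ are radical.

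\begin{prop}\label{prop:resolution}
There is a semi-simplicial affine scheme $\sW_\bullet$ over $\cK$ with the following properties:
\begin{enumerate}
\item $\sW_0=\A^n_\Z$, mapping to $\cK$ by $x\mapsto A\kos x$, and the zeroth vertex map $\sW_k\to\sW_0$ is smooth for every $k$;
\item the fiber of $|\sW_\bullet(A)|\to\cK(A)$ over every radical point is contractible.
\end{enumerate}
\end{prop}
\begin{proof}
We work with functors from rings to spaces that are equipped with a map to $\cK$. No sheaf condition is imposed. A point of such a functor is radical if its image in $\cK$ is.

Call $F\to G$ a \emph{cover} if every radical point of every $G(A)$ lifts to $F(A)$ up to homotopy. Call it \emph{$0$-smooth} if it is representable by smooth affine morphisms. Call it \emph{$(m+1)$-smooth} if, for every affine scheme $T\to G$, there are a smooth affine $T$-scheme $U$ and an $m$-smooth cover $U\to F\times_GT$ over $T$. Call it \emph{smooth} if it is $m$-smooth for some $m$.

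These notions are stable under base change, covers are stable under composition, and $m$-smooth maps are $(m+1)$-smooth. By induction on $m$, the $m$-smooth maps are stable under composition. Indeed, given $F\to G\to H$ and $T\to H$, first choose $U\to G\times_HT$ and then $U'\to F\times_GU$. The map $U'\to F\times_HT$ is a composite of two $(m-1)$-smooth covers. \smallskip

\emph{Step 1. Linear functors.} Let $T=\Spec A\to\cK$, and let $C=[C_m\to\dots\to C_0]$ be a complex of finite free $A$-modules. Let $\mathbf V(C)\to T$ be the functor $A'\mapsto\Omega^\infty(C\otimes_AA')$. The map $\mathbf V(C_0)\to\mathbf V(C)$ is surjective on $\pi_0$ for every $A'$. Hence its pullback to any affine scheme is a base change of $\mathbf V([C_m\to\dots\to C_1])$, with $C_1$ placed in degree $0$. By induction on $m$, it is an $m$-smooth cover. \smallskip

\emph{Step 2. The map $\A^n\to\cK$ is a smooth cover.} It is a cover by the definition of $\cK$. Let $T=\Spec A\to\cK$ be given by $A\kos x$, and put
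\[
J=\fib(A\to A\kos x)=[\Lambda^nA^n\to\dots\to\Lambda^1A^n].
\]
A map of $A'$-algebras $A'\kos x'\to A'\kos x$ is a choice of null-homotopies of $x'_1,\dots,x'_n$ in the target. So $\mathbf V(J^{\oplus n})$ classifies pairs consisting of $x'$ and such a map. The fiber product $T\times_\cK\A^n$ is the subfunctor on which the map is an equivalence.

The degree $0$ term of $J^{\oplus n}$ is the module of $n\times n$ matrices. A matrix $g$ corresponds to the natural map $A'\kos gx\to A'\kos x$, which is an equivalence if $g$ is invertible. By Step 1, we obtain a smooth map
\[
\GL_{n,T}\to T\times_\cK\A^n,
\]
with $m$ independent of $T$. This map is a cover. Indeed, every point of the target comes from some matrix $g$. The induced map on cotangent complexes is $g$, so $\det g$ is a unit modulo $x$. At a radical point, $\det g$ is therefore a unit. \smallskip

\emph{Step 3. Construction of $\sW_\bullet$.} Put $M_0=\cK$ and $\sW_0=\A^n$. Suppose that $\sW_j$ has been constructed for $j<k$ so that the maps $\sW_j\to M_j$ to the matching objects over $\cK$ are smooth covers. To extend the diagram to degree $k$ is to choose a map $\sW_k\to M_k$. The boundary $\partial\Delta^k$ is obtained from its zeroth vertex by attaching simplices. So $M_k\to\sW_0$ is a finite composite of base changes of the maps $\sW_j\to M_j$, and it is smooth. Hence there is a smooth cover $\sW_k\to M_k$ with $\sW_k$ smooth and affine over $\sW_0$.

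This gives (1). The fiber of $\sW_\bullet(A)$ over a radical point is a semi-simplicial space whose matching maps are surjective on $\pi_0$. It is thus a hypercovering of a point, and its realization is contractible \cite[\S A.5.3]{SAG}.
\end{proof}

Let $\sZ_k\subset\sW_k$ be the preimage of $0\in\sW_0$ under the zeroth vertex map. By flatness, the map $\sW_k\to\cK$ classifies the discrete algebra $\cO(\sZ_k)$. Since the face maps lie over $\cK$, they all pull $\sZ_{k-1}$ back to $\sZ_k$. Moreover, $\sZ_k=\sW_k\times_\cK\cM$, so Proposition~\ref{prop:resolution}(2) gives a natural equivalence
\begin{equation}\label{eq:M}
|\sZ_\bullet(A)|\simeq\cM(A).
\end{equation}
The rule $B\mapsto\pi_1B$ defines a natural map
\[
\lambda\colon\cM(A)\to B\GL_n(A),
\]
with section $V\mapsto\Sym_A(V[1])$. Since $\operatorname{Tor}_1^R(R/I,R/I)=I/I^2$, the restriction of $\lambda$ to $\sZ_\bullet$ classifies the conormal bundles of $\sZ_\bullet\subset\sW_\bullet$.

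\subsection{The universal normal object}

We view $\cM$ and $B\GL_n$ as presheaves on $\cC$ by evaluating them on the rings $\cO(T)$. Let $L$ denote sheafification for open coverings, so that $LB\GL_n$ classifies vector bundles of rank $n$. Let $\Inv(T)$ be the space of invertible objects of $\cD(T)$. It is a sheaf in $T$.

\begin{prop}\label{prop:universal}
There is a map $\Phi\colon\cM\to\Inv$ with the following property. For every smooth pair $(W,Z)$ of codimension $n$, there is a section $\xi\in\Gamma(Z,L\cM)$ such that $\Phi(\xi)\simeq\nu(W,Z)$ and $\lambda(\xi)$ is the conormal bundle of $Z$.
\end{prop}
\begin{proof}
\emph{Step 1. Construction of $\Phi$.} Let $\cP$ be the category of smooth pairs of codimension $n$ and transversal maps. The functors $i_!\colon\cD(Z)\to\cD(W)$ form a natural transformation on $\cP^\op$. The corresponding map of cocartesian fibrations has a relative right adjoint, by the dual of \cite[Prop.\,7.3.2.6]{HA}. This adjoint carries the unit section to a section with values $\nu(W,Z)$ and transition maps $b_g$. By Lemma~\ref{lemma:transversal}, we obtain a point
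\begin{equation}\label{eq:coherent}
\nu\in\lim_{(W,Z)\in\cP^\op}\Inv(Z).
\end{equation}

Let $\sW_{k,S}\in\cC$ represent $T\mapsto\sW_k(\cO(T))$, and define $\sZ_{k,S}$ in the same way. These are base changes (resp.\ relative analytifications, see \cite[Prop.\,3.8]{Hub94}). The pairs $(\sW_{k,S},\sZ_{k,S})$ form a semi-simplicial object of $\cP$. Restricting \eqref{eq:coherent} to it gives a map of presheaves $|\sZ_{\bullet,S}|\to\Inv$. By \eqref{eq:M}, this is the required map $\Phi$. \smallskip

\emph{Step 2. The presheaf of local equations.} Fix $(W,Z)$. Let $\mathcal E$ be the category of triples $(k,U,w)$, where $U\subset W$ is open and $w\colon(U,U\cap Z)\to(\sW_{k,S},\sZ_{k,S})$ is transversal. A morphism $(k,U,w)\to(k',U',w')$ consists of an inclusion $U\subset U'$ and an injection $[k']\to[k]$ of ordered sets that carries $w$ to $w'|_U$. Let $P$ be the colimit over $\mathcal E$ of the presheaves of spaces on $Z$ represented by $U\cap Z$. Explicitly, $P(V)=|P_\bullet(V)|$, where $P_k(V)$ is the set of germs along $V$ of transversal maps from $(W,Z)$ to $(\sW_{k,S},\sZ_{k,S})$.

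We claim that $LP$ is the final sheaf. The claim is local, so assume that $W$ is affine (resp.\ Tate affinoid) and that the ideal of $Z$ is generated by $x=(x_1,\dots,x_n)$. Principal (resp.\ rational) open subsets $V\subset Z$ form a basis of quasi-compact opens that is closed under finite intersections. By \cite[Prop.\,1.1.4.4]{SAG}, it suffices to show that $P(V)$ is contractible for such $V$. Each such $V$ is the trace of an open subset of $W$ of the same kind, so we may assume that $V=Z$.

Let $A$ be the colimit of $\cO(U)$ over the open neighborhoods $U$ of $Z$. The affine (resp.\ affinoid) neighborhoods are cofinal: take $\{1+a\ne0\}$ for $a\in(x)$ (resp.\ $\{|x_j|\le|\varpi|^r\text{ for all }j\}$ for a pseudo-uniformizer $\varpi$). On such a neighborhood, the Koszul complex of any $n$ generators of the ideal of $Z$ resolves $\cO(Z)$. Indeed, near $Z$ these generators are the pullback of the coordinates along a smooth map to some $\A^n_Y$. Hence $\cO(Z)\simeq A\kos x$ is a point of $\cK(A)$. It is radical, and its automorphism space is contractible.

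Since $\sW_k$ is finitely presented, $\sW_k(A)$ is the set of germs along $Z$ of maps $W\to\sW_{k,S}$. By the previous paragraph, a germ lies over $\cO(Z)\in\cK(A)$ exactly when it is transversal. So $P_\bullet(Z)$ is the fiber of $\sW_\bullet(A)$ over $\cO(Z)$. The claim now follows from Proposition~\ref{prop:resolution}(2). \smallskip

\emph{Step 3. Construction of $\xi$.} Restricting germs to $Z$ defines a map $P\to|\sZ_{\bullet,S}|\simeq\cM$. By Step 2, its sheafification is a section $\xi\in\Gamma(Z,L\cM)$. The diagram
\[
(W,Z)\longleftarrow(U,U\cap Z)\xrightarrow{\ w\ }(\sW_{k,S},\sZ_{k,S})
\]
in $\cP$ is natural in $(k,U,w)\in\mathcal E$. Evaluating \eqref{eq:coherent} on it identifies $\nu(W,Z)$ with $\Phi(\xi)$ in
\[
\lim_{\mathcal E^\op}\Inv(U\cap Z)=\Map(P,\Inv)\simeq\Inv(Z).
\]
Conormal bundles also commute with transversal pullback. So the same argument identifies $\lambda(\xi)$ with the conormal bundle of $Z$.
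\end{proof}

\subsection{Homology of the moduli of self-intersections}

We now show that $\lambda$ is close to a stable equivalence. For a ring $A$, put
\[
F(A)\coloneqq\fib\bigl(\Sigma^\infty_+\cM(A)\to\Sigma^\infty_+B\GL_n(A)\bigr).
\]

\begin{lemma}\label{lemma:units}
The functor $F$ commutes with filtered colimits, and $\pi_qF(A)=0$ for $q\le1$. Suppose that there are $u_1,\dots,u_m\in A$ such that $u_I\coloneqq\sum_{j\in I}u_j$ is a unit for every nonempty $I\subset\{1,\dots,m\}$. Then $\pi_qF(A)=0$ for $q<m$.
\end{lemma}
\begin{proof}
\emph{Step 1. Homotopy groups.} Put $V=A^n$ and $B=\Sym_A(V[1])$, so that $\pi_*B=\Lambda^*V$. The space of algebra endomorphisms of $B$ is $\Map_A(V[1],B)$. An endomorphism is invertible if and only if it is invertible on $\pi_1$. Hence
\[
\pi_1\cM(A)=\GL_n(A),\qquad \pi_r\coloneqq\pi_r\cM(A)=\Hom_A(V,\Lambda^rV)\quad(r\ge2).
\]
This proves the assertion about filtered colimits. The group $\GL_n(A)$ acts on $\pi_r$ by conjugation, so a scalar $u\in A^\times$ acts by $u^{r-1}$.

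The fiber $\widetilde\cM$ of $\lambda$ is the universal cover of $\cM(A)$. Consider the Serre spectral sequence
\[
E^2_{p,q}=H_p\bigl(\GL_n(A);H_q(\widetilde\cM)\bigr)\Rightarrow H_{p+q}(\cM(A)).
\]
Since $\lambda$ has a section, $F(A)$ is connective and its homology is computed by the rows $q>0$. The row $q=1$ vanishes. By the Hurewicz theorem, it remains to show that the rows $0<q<m$ vanish. Put
\[
e=\sum_{\varnothing\ne I\subset\{1,\dots,m\}}(-1)^{|I|+1}[u_I]\in\Z[A^\times].
\]
Central elements of a group act trivially on its homology with any coefficients, and $e$ has augmentation $1$. So the action of $e$ on $H_q(\widetilde\cM)$ induces the identity on $E^2_{p,q}$. It therefore suffices to show that $e$ acts nilpotently on $H_q(\widetilde\cM)$ for $0<q<m$. \smallskip

\emph{Step 2. Nilpotence.} Apply the Serre spectral sequence successively to the stages of the Postnikov tower of $\widetilde\cM$, starting from the top. We get a finite $A^\times$-stable filtration of $H_q(\widetilde\cM)$ whose graded pieces are subquotients of the groups
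\[
H=H_{p_2}\Bigl(K(\pi_2,2);H_{p_3}\bigl(K(\pi_3,3);\dots H_{p_n}(K(\pi_n,n);\Z)\bigr)\Bigr),\qquad\sum_rp_r=q.
\]
We show that $e$ kills $H$. Every $t\in A$, invertible or not, defines an endomorphism $[t]$ of $H$ by acting on each $\pi_r$ as $t^{r-1}$. We have $[0]=0$, because some $p_r$ is positive.

For any coefficient group $G$, the $s$-th cross-effect of the functor $\pi\mapsto H_p(K(\pi,r);G)$ is the reduced $p$-th homology of a smash product of $s$ spaces that are $(r-1)$-connected. It vanishes for $s>p/r$. So the value of this functor on a sum of endomorphisms is a sum of cross terms, each involving at most $p/r$ summands. Now $u_I^{r-1}$ is a sum of monomials, each involving at most $r-1$ indices from $I$. Each cross term in the $r$-th variable therefore involves at most $p_r$ indices. Homology is additive in the coefficients, so multiplying over $r$ gives
\[
[u_I]=\sum_{J\subset I,\ |J|\le q}a_J,
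\]
with endomorphisms $a_J$ of $H$ that do not depend on $I$. As $q<m$, the alternating sum of $[u_I]$ over all $I\subset\{1,\dots,m\}$ is zero. Since $[u_\varnothing]=0$, this says that $e$ kills $H$.
\end{proof}

\begin{lemma}\label{lemma:vanishing}
If $Z\in\cC$ is moderate, then $\pi_0\Gamma(Z,LF)=0$.
\end{lemma}
\begin{proof}
Suppose that $Z$ is an adic space. On a Tate affinoid with pseudo-uniformizer $\varpi$, every nonempty sum of distinct powers of $\varpi$ is a unit. So $F(\cO(V))=0$ for every open $V$ contained in such an affinoid, by Lemma~\ref{lemma:units}. Hence $LF=0$.

Now consider schemes, and put $\cF=LF$. A local ring whose residue field has more than $2^q$ elements contains $u_1,\dots,u_{q+1}$ as in Lemma~\ref{lemma:units}; one chooses them one at a time. So on any scheme $T$, the homotopy sheaf $\pi_q\cF$ is the direct image of a sheaf on $T_{\le2^q}$. Abelian sheaves on a disjoint union of profinite spaces have no higher cohomology. Thus
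\begin{equation}\label{eq:acyclic}
H^p(T,\pi_q\cF)=0\qquad\text{for $p>0$ and $T$ moderate.}
\end{equation}

It remains to check convergence of the Postnikov tower of $\cF$. We claim that
\[
\pi_q\Gamma(T,\cF)\to\Gamma(T,\pi_q\cF)
\]
is bijective for all $q$ and all affine $T$. If $T$ is of finite type over $\Z$, then Postnikov towers converge on $T$ \cite[Cor.\,7.2.4.17 and Prop.\,7.2.1.10]{HTT}, and the claim follows from \eqref{eq:acyclic}. The general case follows because both sides commute with filtered colimits of rings. Indeed, Zariski sheafification preserves this property: descent on affine schemes only involves finite limits attached to finite coverings by principal opens, and such coverings are defined over finitely generated subrings.

By the claim and \eqref{eq:acyclic}, the map $\cF\to\lim_k\tau_{\le k}\cF$ is an equivalence on all affine opens of $Z$. It is therefore an equivalence. Applying \eqref{eq:acyclic} to $Z$ now gives $\pi_0\Gamma(Z,\cF)=\Gamma(Z,\pi_0\cF)=0$.
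\end{proof}

\subsection{The formula for the dualizing object}

\begin{thm}\label{thm:thom}
Suppose that $\A^1_S\to S$ is cohomologically smooth.
\begin{enumerate}
\item If $(W,Z)$ is a smooth pair with normal bundle $N$ and $Z$ is moderate, then $\nu(W,Z)\simeq\Th(N)^{-1}$.
\item If $f\colon X\to Y$ is smooth and $X$ is moderate, then $f^!(-)\simeq f^*(-)\otimes\Th(\mathrm T_f)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is clear in codimension $0$. In codimension $n\ge1$, Proposition~\ref{prop:universal} attaches sections $\xi,\xi'\in\Gamma(Z,L\cM)$ to the pairs $(W,Z)$ and $(N,Z)$, and $\lambda(\xi)\simeq\lambda(\xi')$. Consider the fiber sequence
\[
LF\to L\Sigma^\infty_+\cM\to L\Sigma^\infty_+B\GL_n .
\]
By Lemma~\ref{lemma:vanishing}, $\xi$ and $\xi'$ have the same image in $\pi_0\Gamma(Z,L\Sigma^\infty_+\cM)$.

The tensor product makes $\Inv$ a sheaf of grouplike $E_\infty$-spaces, so it is $\Omega^\infty$ of a sheaf of spectra. Hence $\Phi$ factors through $\Omega^\infty L\Sigma^\infty_+\cM$. We conclude that
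\[
\nu(W,Z)\simeq\Phi(\xi)\simeq\Phi(\xi')\simeq\nu(N,Z)\simeq\Th(N)^{-1}.
\]

For (2), decompose $X$ into open and closed pieces on which $f$ has pure dimension. Then apply (1), Remark~\ref{rmk:diagonal}, and (F3).
\end{proof}

\section{First Chern classes}\label{sec:chern}

In this section we prove Theorem~\ref{thm:intro-main}. We fix an orientation $c$. Except in Theorem~\ref{thm:main}, we assume that it satisfies the equivalent conditions of Theorem~\ref{thm:criterion}.

\subsection{Cycle maps for divisors}

\begin{lemma}\label{lemma:bundle}
Let $q\colon P\to X$ be a morphism with two sections $\sigma,\sigma'$. Suppose that $(P,\sigma,\sigma')$ is isomorphic to $(\PP^1_X,0,\infty)$ locally on $X$. Put $\nu=\sigma^!\one$.
\begin{enumerate}
\item The map $(1,c(\cO(\sigma)))\colon\one\oplus\one\tw{-1}\to q_*\one$ is an isomorphism.
\item For invertible $M\in\cD(X)$, a morphism $\theta\colon M\to\nu$ is determined by the class $[\theta]\colon q^*M\to\one$.
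\item The class $c(\cO(\sigma))$ is a fundamental class of $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is local on $X$, so it follows from Section~\ref{sec:trace}. The first projection of this decomposition is restriction along $\sigma'$, because $\sigma'^*\cO(\sigma)$ is trivial.

Let $\gamma\colon\nu=q_*\sigma_*\sigma^!\one\to q_*\one$ be induced by the counit. Then $[\theta]$ is adjoint to $\gamma\circ\theta$. The sections are disjoint, so $\gamma=(0,\alpha)$ for some $\alpha\colon\nu\to\one\tw{-1}$. By Lemma~\ref{lemma:transversal}, $\alpha$ commutes with base change in $X$. It is an isomorphism for $(\PP^1_S,0,\infty)$ by Theorem~\ref{thm:criterion}(c), so it is an isomorphism in general. This proves (2). It also gives $c(\cO(\sigma))=[\alpha^{-1}]$, which proves (3).
\end{proof}

Recall from \cite[\S5.3]{Zav23} that a \emph{theory of cycle maps} consists of morphisms $\cl_i\colon i_*\one_Z\to\one_W\tw1$ for all effective Cartier divisors $i\colon Z\to W$. They must commute with every pullback under which $Z$ remains a Cartier divisor. One says that $c$ \emph{underlies} the theory if the composite of $\one\to i_*\one$ with $\cl_i$ is always $c(\cO(Z))$.

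\begin{cor}\label{cor:divisors}
\begin{enumerate}
\item The orientation $c$ underlies a theory of cycle maps.
\item If $(W,Z)$ is a smooth pair of codimension $1$, then $c(\cO(Z))$ is a fundamental class of $Z$. In particular, $\nu(W,Z)\simeq\one\tw{-1}$.
\item On $\PP^n_Y$, the class $c(\cO(1))^n$ is a fundamental class of any coordinate point.
\end{enumerate}
\end{cor}
\begin{proof}
Let $Z\subset W$ be an effective Cartier divisor. Let $P\to W$ be the projective completion of the line bundle $\cO(Z)$, with zero section $\sigma$. By Lemma~\ref{lemma:bundle}, $c(\cO(\sigma))=[\theta]$ for a unique $\theta$, and $\theta$ is invertible. The canonical section $s\colon W\to P$ satisfies $s^{-1}(\sigma)=Z$ and $s^*\cO(\sigma)\simeq\cO(Z)$. Define $\cl_i$ as the pullback along $s$ of the map $\sigma_*\one\to\one\tw1$ adjoint to $\theta$. The data $(P,\theta,s)$ commute with the relevant pullbacks, which proves (1).

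In (2), the map $s$ is transversal, so we conclude by \eqref{eq:classes} and Lemma~\ref{lemma:transversal}. Part (3) follows from (2) and Lemma~\ref{lemma:classes}(3) by induction on $n$.
\end{proof}

\subsection{The blow-up of a point}\label{sec:blowup}

Let $n\ge2$, and let $\pi\colon B\to\PP^n_S$ be the blow-up of the origin of $\A^n_S\subset\PP^n_S$. Let $E\simeq\PP^{n-1}_S$ be the exceptional divisor, and let $H\subset B$ be the hyperplane at infinity. Projection from the origin is a $\PP^1$-bundle $q\colon B\to E$, with disjoint sections $E$ and $H$. We consider the following classes on $B$:
\[
h=c(\cO(H))=\pi^*c(\cO(1)),\qquad e=c(\cO(E)),\qquad t=q^*c(\cO_E(1)).
\]
By Corollary~\ref{cor:divisors}, we can choose isomorphisms $\theta_0\colon\one\tw{-n}\to\nu(\PP^n_S,0)$ and $\theta_E\colon\one\tw{-1}\to\nu(B,E)$ with $[\theta_0]=c(\cO(1))^n$ and $[\theta_E]=e$.

\begin{lemma}\label{lemma:excess}
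We have $h^{j+1}=ht^j$ for all $j\ge0$. Moreover,
\[
b_\pi\circ\pi^*\theta_0=\theta_E\otimes c(\cO_E(1))^{n-1}\colon\one_E\tw{-n}\to\nu(B,E).
\]
\end{lemma}
\begin{proof}
The class $h$ is supported on $H$, and $h$ and $t$ agree on $H$. So Lemma~\ref{lemma:classes}(2) gives the first assertion.

By Corollary~\ref{cor:divisors}(3), $t^{n-1}$ is supported on the fiber of $q$ over a coordinate point. This fiber is $\PP^1_S$, and both $\cO(H)$ and $\cO(E)$ restrict to $\cO(1)$ on it. So $ht^{n-1}=et^{n-1}$. Using \eqref{eq:classes}, we obtain
\[
[b_\pi\circ\pi^*\theta_0]=h^n=et^{n-1}=[\theta_E\otimes c(\cO_E(1))^{n-1}].
\]
Now apply Lemma~\ref{lemma:bundle}(2).
\end{proof}

\subsection{Poincar\'e Duality}

\begin{thm}\label{thm:purity}
For every smooth pair $(W,Z)$ of codimension $n$, we have $\nu(W,Z)\simeq\one_Z\tw{-n}$.
\end{thm}
\begin{proof}
We argue by induction on $n$, for all pairs at once. The case $n=0$ is clear, and the case $n=1$ is Corollary~\ref{cor:divisors}(2). Let $n\ge2$, and put $\nu=\nu(W,Z)$. \smallskip

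\emph{Step 1. Construction of the map.} Let $W'$ be the blow-up of $W$ along $Z$, and let $p\colon E'\to Z$ be its exceptional divisor; for adic spaces see \cite[\S7]{Zav24}. Near any point of $Z$, choose a smooth map $W\to\A^n_Y$ that cuts out $Z$. Blow-ups commute with flat base change, and the blow-up of the origin in $\A^n_Y$ commutes with any base change in $Y$. So locally
\begin{equation}\label{eq:local}
W'=W\times_{\PP^n_S}B,\qquad E'=Z\times_SE.
\end{equation}
Thus $(W',E')$ is a smooth pair of codimension $1$, and $p$ is smooth and proper of pure relative dimension $n-1$.

By induction and Remark~\ref{rmk:diagonal}, we have $\omega_p\simeq\one\tw{n-1}$. Hence
\[
\nu'\coloneqq\nu(W',E')\simeq\one\tw{-1}\simeq p^!\one\tw{-n}.
\]
Let $b\colon p^*\nu\to\nu'$ be the base change map. We define
\[
\psi\colon\nu\to p_*p^*\nu\xrightarrow{p_*b}p_*\nu'\simeq p_*p^!\one\tw{-n}\to\one\tw{-n}.
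\]

\emph{Step 2. The map $\psi$ is an isomorphism.} This is local on $Z$, so we may assume \eqref{eq:local}. The maps $(W,Z)\to(\PP^n_S,0)$ and $(W',E')\to(B,E)$ are transversal. By Lemma~\ref{lemma:transversal}, they identify $b$ with the pullback of $b_\pi$. Let $\sigma\colon Z\to E'=\PP^{n-1}_Z$ be a coordinate point. By Lemma~\ref{lemma:excess}, Corollary~\ref{cor:divisors}(3), and (F1), the map $b$ factors as
\[
p^*\nu\to\sigma_*\nu\xrightarrow{\sigma_*\eta}\sigma_*\sigma^!\nu'\to\nu'
\]
for an isomorphism $\eta\colon\nu\to\sigma^!\nu'$. Since $p\circ\sigma=\id$, it follows that $\psi$ is the composite
\[
\nu\xrightarrow{\eta}\sigma^!\nu'\simeq\sigma^!p^!\one\tw{-n}\simeq\one\tw{-n}.
\]
This is an isomorphism.
\end{proof}

\begin{thm}\label{thm:main}
For any orientation $c$, conditions (1)--(4) of Theorem~\ref{thm:intro-main} are equivalent.
\end{thm}
\begin{proof}
Condition (1) implies (2) by definition. Conversely, (2) implies (1) by (F3), Theorem~\ref{thm:purity}, and Remark~\ref{rmk:diagonal}. Theorem~\ref{thm:criterion} shows that (2) and (3) are equivalent. They imply (4) by Corollary~\ref{cor:divisors}(1). Finally, (4) applied to the zero section of $\PP^1_S$ gives (3).
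\end{proof}

\subsection{The projective bundle formula}

For $X\in\cC$, write $\Gamma(X)\in\cD(S)$ for the direct image of $\one_X$.

\begin{thm}\label{thm:pbf}
For every $n\ge1$, the powers of $c(\cO(1))$ define an isomorphism
\[
\bigoplus_{j=0}^n\one_S\tw{-j}\to\Gamma(\PP^n_S).
\]
By base change and descent, the same holds for every projective bundle.
\end{thm}
\begin{proof}
We argue by induction on $n$. The case $n=1$ holds by definition. For $n\ge2$, we use the notation of Section~\ref{sec:blowup}. \smallskip

\emph{Step 1. The map $\pi^*\colon\Gamma(\PP^n_S)\to\Gamma(B)$ is a split monomorphism.} Poincar\'e Duality for $B$ and for $\PP^n_S$ gives $\pi^!\one\simeq\one$. It suffices to show that the endomorphism
\[
\varphi\colon\one\to\pi_*\one\simeq\pi_*\pi^!\one\to\one
\]
on $\PP^n_S$ is invertible. It is invertible away from the origin, where $\pi$ is an isomorphism. Put $Y=\A^n_S$, and consider
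\[
\PP^1_Y\to\PP^n_S,\qquad\bigl(x,[a:a']\bigr)\mapsto[ax_1+a':ax_2:\dots:ax_n:a].
\]
On the section $[1:0]$, this is the inclusion of $\A^n_S$. On the section $[0:1]$, it is a constant map to a point at infinity. By Section~\ref{sec:trace}, the two resulting pullbacks of $\varphi$ are equal. So $\varphi$ is invertible on $\A^n_S$ as well. \smallskip

\emph{Step 2. End of the proof.} By Lemma~\ref{lemma:bundle}(1) and induction, $\Gamma(B)$ is the direct sum of the Tate twists given by the classes $t^j$ and $ht^j=h^{j+1}$ for $0\le j\le n-1$. Write $\Gamma(B)=K\oplus K'$, where $K$ corresponds to $1,h,\dots,h^n$ and $K'$ corresponds to $t,\dots,t^{n-1}$.

Since $h|_E=0$, the projection to $K'$ is the composite $\Gamma(B)\to\Gamma(E)\simeq\one\oplus K'\to K'$. It vanishes on $\Gamma(\PP^n_S)$, because $E\to\PP^n_S$ factors through $S$. So $\pi^*$ factors through a split monomorphism $\Gamma(\PP^n_S)\to K$. The composite
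\[
\bigoplus_{j=0}^n\one\tw{-j}\to\Gamma(\PP^n_S)\to K
\]
is an isomorphism by the definition of $K$. Hence both maps are isomorphisms.
\end{proof}

\section{A counterexample}\label{sec:example}

In this section we show that the conditions of Theorem~\ref{thm:intro-main} can fail. Let $k$ be an algebraically closed field, and put $S=\Spec k$. Let $\ell$ be a prime invertible in $k$, and put $\Lambda=\Z/\ell\Z$. Choose a complete algebraically closed non-archimedean field $C$ with $k\subset\cO_C$, and a pseudo-uniformizer $\varpi$.

Let $\cC'$ be the category of adic spaces locally of $+$-weakly finite type over $\Spa(C,\cO_C)$. By \cite[Th.\,9.4]{Zav24}, the categories $\cD(T_\et;\Lambda)$ form a $6$-functor formalism on $\cC'$. We pull it back along a functor $\cC\to\cC'$.

\subsection{Compactified tangent discs}

Let $\mathbf D$ be the closed unit disc over $C$. Let $\overline{\mathbf D}$ be its universal compactification, which is proper over $C$ \cite[Th.\,5.1.5]{Hub96}. These spaces represent the sheaf $\cO^+$ and the sheaf $\cO^\circ$ of locally power-bounded functions, respectively. Consider the sheaf of $k$-algebras
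\[
R\coloneqq\cO^+\oplus\cO^\circ\varepsilon,\qquad\varepsilon^2=0.
\]
Its stalks are local rings.

\begin{construction}\label{construction:sharp}
For $X\in\cC$ and $T\in\cC'$, let $X^+(T)$ and $X^\sharp(T)$ be the sets of $k$-morphisms of locally ringed spaces from $(T,\cO^+)$ and from $(T,R)$ to $X$, respectively. Let $\rho\colon X^\sharp\to X^+$ be reduction modulo $\varepsilon$.

Suppose that $X\subset\A^r_k$ is defined by equations $a_j(x)=0$. Then $X^+$ is represented by the closed subspace of $\mathbf D^r$ with the same equations. Likewise, $X^\sharp$ is represented by the closed subspace of $X^+\times\overline{\mathbf D}{}^r$ with equations $\sum_l\frac{\partial a_j}{\partial x_l}(x)\,y_l=0$. A principal open subset $\{a\ne0\}$ corresponds to the rational subset $\{|a|=1\}$ in both spaces. By gluing, $X^+$ and $X^\sharp$ are objects of $\cC'$ for every $X$. The space $X^+$ is the generic fiber of the $\varpi$-adic completion of $X_{\cO_C}$.
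\end{construction}

\begin{lemma}\label{lemma:sharp}
The functor $X\mapsto X^\sharp$ preserves finite limits, open coverings, \'etale morphisms, and proper morphisms. Consequently,
\[
\cD^\sharp(X)\coloneqq\cD(X^\sharp_\et;\Lambda)
\]
is a $6$-functor formalism on $\cC$.
\end{lemma}
\begin{proof}
The first two assertions follow from the functor of points. The functor $X\mapsto X^+$ preserves \'etale and proper morphisms, being a completion followed by a generic fiber. If $X\to Y$ is \'etale, then infinitesimal lifting gives $X^\sharp=X^+\times_{Y^+}Y^\sharp$. So $X^\sharp\to Y^\sharp$ is \'etale.

The maps $\rho$ are proper by Construction~\ref{construction:sharp}. If $X\to Y$ is proper, then $X^\sharp$ and $Y^\sharp$ are both proper over $Y^+$, so $X^\sharp\to Y^\sharp$ is proper.

A functor that preserves finite limits induces a symmetric monoidal functor on correspondences. Cohomologically proper and \'etale morphisms are defined in terms of diagonals and base change. This gives the last assertion.
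\end{proof}

\begin{lemma}\label{lemma:acyclic}
Let $T\in\cC'$, and let $p$ be the projection from $T\times\mathbf D$ or from $T\times\overline{\mathbf D}$ to $T$. Then $\Lambda\simeq\mathrm Rp_*\Lambda$.
\end{lemma}
\begin{proof}
For $\mathbf D$, this is the usual acyclicity of the disc. As in the proof of \cite[Prop.\,6.1.6]{Zav23}, it can be checked at geometric points of rank one. There it follows from the Kummer sequence and \cite[Lemma 6.1.4]{Zav23}: line bundles on the disc are trivial, and its units are $\ell$-th powers.

The inclusion $j\colon T\times\mathbf D\to T\times\overline{\mathbf D}$ is a quasi-compact open immersion whose image contains all points of rank one. Its pullback to a geometric point is therefore again a geometric point. So $\mathrm Rj_*\Lambda\simeq\Lambda$ by \cite[Prop.\,2.6.1]{Hub96}, and the second case follows from the first.
\end{proof}

\subsection{Failure of duality}

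Recall that a formalism is \emph{weakly $\A^1$-invariant} if $\one_X\to g_*\one$ is an isomorphism for every projection $g\colon\A^1_X\to X$. A theory of first Chern classes is \emph{strong} if it satisfies the projective bundle formula in every rank.

\begin{thm}\label{thm:example}
The formalism $\cD^\sharp$ is weakly $\A^1$-invariant, and it has a strong theory of first Chern classes with $\one\tw1=\Lambda(1)[2]$. However, $f^!\one\not\simeq\one\tw1$ for $f\colon\PP^1_k\to\Spec k$. In particular, these Chern classes do not underlie any theory of cycle maps.
\end{thm}
\begin{proof}
We have $(\A^1_X)^\sharp=X^\sharp\times\mathbf D\times\overline{\mathbf D}$, so Lemma~\ref{lemma:acyclic} gives weak $\A^1$-invariance.

Define first Chern classes by the following composite, in which the second map comes from the Kummer sequence:
\[
\mathrm R\Gamma_{\mathrm{Zar}}(X,\cO^\times)[1]\to\mathrm R\Gamma_{\mathrm{an}}(X^+,\cO^\times)[1]\to\mathrm R\Gamma_\et(X^+,\Lambda(1))[2]\xrightarrow{\rho^*}\mathrm R\Gamma_\et(X^\sharp,\Lambda(1))[2].
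\]
For $X=\PP^n_k$, the space $X^+$ is the analytic projective space over $C$. Locally on it, $\rho$ is a projection with fiber $\overline{\mathbf D}{}^n$, so $\mathrm R\rho_*\Lambda\simeq\Lambda$ by Lemma~\ref{lemma:acyclic}. The projective bundle formula for $\cD^\sharp$ thus follows from the one in the \'etale cohomology of adic spaces \cite[Th.\,6.1.7 and Th.\,5.5.7]{Zav23}.

The zero section of $(\PP^1_k)^\sharp$ has the open neighborhood $\mathbf D\times\mathbf D$, which is smooth of dimension $2$ over $C$. Poincar\'e Duality for adic spaces \cite[Th.\,6.1.8]{Zav23} gives $0^!\one\simeq\Lambda(-2)[-4]$. Hence $0^!(\one\tw1)\simeq\Lambda(-1)[-2]$, whereas $0^!f^!\one\simeq\Lambda$. So $f^!\one\not\simeq\one\tw1$. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}\label{rmk:blowup}
The formalism $\cD^\sharp$ even satisfies \'etale descent, since $X\mapsto X^\sharp$ preserves \'etale coverings. By weak $\A^1$-invariance, the blow-up square of the origin in $\A^n_X$ gives a cartesian square of direct images in $\cD^\sharp(X)$. So a blow-up axiom can force Poincar\'e Duality, as in \cite[Th.\,C]{Kip26}, only if it says more than this statement about direct images to the base. The corresponding square in $\cD^\sharp(\A^2_k)$ is not cartesian. Indeed, the ideal $(\varpi,\varepsilon)$ of $\cO_{C'}[\varepsilon]$ is not principal for any extension $C'/C$. So the point $(\varpi,\varepsilon)$ of $(\A^2_k)^\sharp$ is neither the origin nor in the image of the blow-up.
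\end{rmk}

\begin{thebibliography}{AHI24}

\bibitem[AC12]{AC12} D.~Arinkin and A.~C\u ald\u araru, \emph{When is the self-intersection of a subvariety a fibration?}, Adv. Math. \textbf{231} (2012).

\bibitem[AHI23]{AHI23} T.~Annala, M.~Hoyois, and R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, arXiv:2303.02051.

\bibitem[AHI24]{AHI24} T.~Annala, M.~Hoyois, and R.~Iwasa, \emph{Atiyah duality for motivic spectra}, arXiv:2403.01561.

\bibitem[D\'eg08]{Deg08} F.~D\'eglise, \emph{Around the Gysin triangle II}, Doc. Math. \textbf{13} (2008).

\bibitem[Fis26]{Fis26} W.~Fisher, \emph{Exchange theorems and coherent duality in six functors}, arXiv:2607.12123.

\bibitem[Fuj02]{Fuj02} K.~Fujiwara, \emph{A proof of the absolute purity conjecture (after Gabber)}, in: Algebraic geometry 2000, Azumino, Adv. Stud. Pure Math. \textbf{36} (2002).

\bibitem[HM24]{HM24} C.~Heyer and L.~Mann, \emph{$6$-functor formalisms and smooth representations}, arXiv:2410.13038.

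\bibitem[Hub94]{Hub94} R.~Huber, \emph{A generalization of formal schemes and rigid analytic varieties}, Math. Z. \textbf{217} (1994).

\bibitem[Hub96]{Hub96} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem[KR18]{KR18} A.~Khan and D.~Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.

\bibitem[Kip26]{Kip26} N.~Kipp, \emph{A six-functor formalism for syntomic cohomology}, arXiv:2608.15744.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies \textbf{170}, 2009.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[NS89]{NS89} Yu.~Nesterenko and A.~Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's K-theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989).

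\bibitem[Pri13]{Pri13} J.~P.~Pridham, \emph{Presenting higher stacks as simplicial schemes}, Adv. Math. \textbf{238} (2013).

\bibitem[Sch17]{Sch17} M.~Schlichting, \emph{Euler class groups and the homology of elementary and general linear groups}, Adv. Math. \textbf{320} (2017).

\bibitem[Sim96]{Sim96} C.~Simpson, \emph{Algebraic (geometric) $n$-stacks}, arXiv:alg-geom/9609014.

\bibitem[Tan26]{Tan26} L.~Tang, \emph{The $\mathbf P^1$-motivic Gysin map}, arXiv:2604.24888.

\bibitem[TT78]{TT78} D.~Toledo and Y.~L.~L.~Tong, \emph{Duality and intersection theory in complex manifolds I}, Math. Ann. \textbf{237} (1978).

\bibitem[Zav23]{Zav23} B.~Zavyalov, \emph{Poincar\'e Duality in abstract $6$-functor formalisms}, arXiv:2301.03821.

\bibitem[Zav24]{Zav24} B.~Zavyalov, \emph{Some foundational results in adic geometry}, arXiv:2409.15516.

\end{thebibliography}

\end{document}
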